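\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SH}{\mathrm{S}\mathscr{H}}
\newcommand{\uSH}{\underline{\SH}}
\newcommand{\Sm}{\mathscr{S}\mathrm{m}}
\newcommand{\Schfp}{\mathscr{S}\mathrm{ch}^{\mathrm{fp}}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\RRR}{\mathscr{R}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\cdh}{\mathrm{cdh}}
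\newcommand{\idh}{\mathrm{idh}}
\newcommand{\wdh}{\mathrm{wdh}}
\newcommand{\wNis}{\mathrm{wNis}}
\newcommand{\uh}{\mathrm{uh}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\uL}{\underline{\L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\BC}{\mathrm{B}C_p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Homu}{\underline{\Hom}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
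\newtheorem{Cor}[Def]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title[Motivic homotopy theory up to universal homeomorphism]{Motivic homotopy theory up to universal homeomorphism in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahlhausen--Hekking--Wolters showed that over $\F_p$ the idh-local motivic homotopy category is $\SH[1/p]$ and has a six-functor formalism. They conjectured that it has one over every base. We compute this category over an arbitrary qcqs scheme, as modules over an explicit ring spectrum. The conjecture holds exactly over those bases in which no point of characteristic zero specializes to a point of positive characteristic; over $\Z$ both gluing and proper base change fail. Adding Artin--Schreier covers to the topology removes the obstruction. The resulting theory has a six-functor formalism on all schemes, it is the localization of $\SH$ at the universal homeomorphisms, and its $\KGL$-modules satisfy Grothendieck duality over $\Z$.
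\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $S$ be a qcqs scheme. For each prime $p$, let $i_p\colon S_p\to S$ be the fiber over $p$, with open complement $j_p\colon S[1/p]\to S$. We study the \textbf{topologically invariant motivic homotopy category} (Definition~\ref{Def:uh})
\[ \SH_\uh(S)\coloneqq\{E\in\SH(S)\mid i_p^!E/p\simeq0\text{ for all primes }p\}. \]
This is a symmetric monoidal localization of $\SH(S)$, which inverts $p$ along $S_p$ and nowhere else. We compare it with the \textbf{$\tau$-local motivic homotopy categories} $\SH_\tau(S)$ for various topologies $\tau$ (Definition~\ref{Def:SHtau}). These are generated by the smooth schemes inside $\tau$-local motivic spectra on all finitely presented $S$-schemes.

Dahlhausen--Hekking--Wolters introduced the idh-topology, in which proper covers are allowed purely inseparable residue extensions. For $\F_p$-schemes they proved that $\SH_\idh\simeq\SH[1/p]$ agrees with the motivic homotopy category of perfect schemes, and that it is the initial coefficient system inverting universal homeomorphisms \cite[Thm.~A, Thm.~B]{DHW}. In the introduction of that paper they conjecture that $\SH_\idh$ gives a six-functor formalism over every base.

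We extend the coefficient system and the comparison to all schemes, and we decide the conjecture. The topologies that work in general allow Artin--Schreier extensions of residue fields as well. We call them the wNis- and the wdh-topology, for \emph{wildly decomposed} (Definition~\ref{Def:wild}).

\begin{introthm}[Theorems~\ref{Thm:uh}, \ref{Thm:small} and \ref{Thm:big}]\label{Thm:A}
The functor $\SH_\uh$ is a coefficient system on the category of all qcqs schemes, and it inverts universal homeomorphisms. Any morphism from $\SH$ to a coefficient system with this property factors uniquely through $\SH_\uh$. For every $S$ there are natural equivalences
\[ \SH_\uh(S)\simeq\SH(\Sm_S,\wNis)\simeq\SH_\wdh(S), \]
where the middle term is the Morel--Voevodsky construction for the wNis-topology on smooth $S$-schemes.
\end{introthm}

Let $R_S$ be the unit of $\SH_\uh(S)$, regarded as a commutative algebra in $\SH(S)$. Rationally it is the sphere, and $R_S/p\simeq j_{p*}1/p$ for every $p$.

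\begin{introthm}[Theorem~\ref{Thm:idh}, Proposition~\ref{Prop:kernel}]\label{Thm:B}
For every $S$ there is an equivalence
\[ \Mod_{R_S}(\SH(S))\xrightarrow{\sim}\SH_\idh(S). \]
The functor $\SH_\idh(S)\to\SH_\wdh(S)$ is a localization. Its kernel is the product, over all primes $p$, of the $\infty$-categories of $p$-torsion modules over $i_p^*j_{p*}1$ in $\SH(S_p)$.
\end{introthm}

For an $\F_p$-scheme we have $R_S\simeq1[1/p]$, the kernel vanishes, and we recover $\SH(S)[1/p]\simeq\SH_\idh(S)$. In mixed characteristic the kernel never vanishes.

\begin{introthm}[Theorem~\ref{Thm:criterion}]\label{Thm:C}
The functor $\SH_\idh$ is a coefficient system on finitely presented $B$-schemes if and only if no point of characteristic zero of $B$ specializes to a point of positive characteristic. Over every other base $B$, it fails both gluing and base change for closed immersions.\footnote{In \cite[Def.~6.3]{DHW}, $\SH_\idh(S)$ is the essential image of $\SH(S)$, without closing under colimits. Theorem~\ref{Thm:B} identifies this image with the free $R_S$-modules, and Theorem~\ref{Thm:C} holds for either definition.}
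\end{introthm}

So the conjecture is false over $\Z$ and over every discrete valuation ring of mixed characteristic. Example~\ref{Exm:direct} verifies this directly for $\Z_{(p)}$. One motivation given in \cite{DHW} for the conjecture was to carry the duality theorem of \cite{DHWdual} over to such bases. This can be done in the corrected theory.

\begin{introthm}[Theorem~\ref{Thm:duality}]\label{Thm:D}
Let $B$ be regular and excellent of dimension at most $3$, and let $f\colon X\to B$ be separated of finite type. Then $\Homu(-,f^!\KGL)$ is a self-inverse anti-equivalence on the compact $\KGL$-modules in $\SH_\uh(X)$.
\end{introthm}

We rely on the topological invariance theorem of Elmanto--Khan \cite{EK} and on the theorem of Cisinski and Khan that $\SH\simeq\SH_\cdh$ \cite{KhanCdh}. The definition of $\SH_\uh$ imitates \'etale motives, whose $p$-torsion part only depends on $S[1/p]$ \cite{CDet}. The use of Artin--Schreier covers to invert $p$ is familiar from that setting, and Bachmann--Hoyois carried it out for \'etale hypersheaves of spectra \cite[Thm.~A.1]{BH}. Kelly's $\ell$dh-topology \cite{Kelly} is an earlier topology governed by residue degrees. The main step towards Theorem~\ref{Thm:B} is Proposition~\ref{Prop:key}. It was suggested by the role of $i^*j_*1$ in the theory of rigid analytic motives \cite{AyoubRig,AGV}, although the proof uses no analytic geometry. Theorem~\ref{Thm:D} adapts the method of alterations used in \cite{CDint,BD,EK}.

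\subsection*{Future work}
We do not prove Theorem~\ref{Thm:D} for arbitrary quasi-excellent schemes; the restriction on $B$ comes from the alteration theorem we use. We also do not address the expectation in \cite{DHW} that the sites of perfect schemes have absolutely weakly normal analogues, except for Remark~\ref{Rem:awn}. It would be interesting to describe the kernel in Theorem~\ref{Thm:B} in terms of rigid analytic motives.

\subsection*{Leitfaden}
Section~\ref{Sec:fibered} treats motivic spectra on finitely presented schemes and computes the effect of killing a closed subscheme. Section~\ref{Sec:uh} constructs the coefficient system $\SH_\uh$, and Section~\ref{Sec:wild} describes it by the wild topologies. In Section~\ref{Sec:idh} we compute $\SH_\idh$. Section~\ref{Sec:comparison} compares the two theories and proves Theorem~\ref{Thm:C}. Duality is the subject of Section~\ref{Sec:K}.

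\section*{Conventions}

\subsection*{Assumptions}
Schemes are quasi-compact and quasi-separated. The letters $p$ and $\ell$ range over the primes. Sheaves are not hypercompleted. If a topology is generated by a class of families stable under base change, then descent for these families suffices for being a sheaf \cite[Cor.~C.2]{Hoyois}.

\subsection*{Coefficient systems}
Following \cite[App.~A]{DHWdual}, a \emph{coefficient system} is a contravariant functor $\DDD$ from schemes (or finitely presented $B$-schemes) to stable presentably symmetric monoidal $\infty$-categories that satisfies smooth base change, the smooth projection formula, homotopy invariance, Thom stability and gluing. Gluing says that $\DDD(\varnothing)\simeq0$ and that, for a closed immersion $i$ with quasi-compact open complement $j$, the functor $i_*$ is fully faithful with image $\ker j^*$. Morphisms are required to commute with $f_\sharp$ for smooth $f$.

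A coefficient system has the six operations, with proper base change and the projection formula, and $\SH$ is an example \cite{Ayoub,CD,Hoyois,KhanSix}. In $\SH$ the functors $f^*$ and $\otimes$ preserve compact objects, as does $f_!$ for $f$ separated and finitely presented. Hence $f_*$ and $f^!$ preserve colimits.

\subsection*{Notation}
\begin{enumerate}
\item We write $\Sm_S\subset\Schfp_S$ for the smooth and the finitely presented $S$-schemes, and $\T=(\P^1,\infty)$. The suspension spectrum of $X$ is $X_+$. Mapping spectra are denoted $\map$ and inner homs $\Homu$.
\item We write $E/p$ for the cofiber of $p\colon E\to E$, and $E_\Lambda$ for the localization of $E$ at a subring $\Lambda\subset\Q$. An object vanishes if $E_\Q$ and all $E/p$ vanish. It is \emph{$p$-torsion} if $E[1/p]\simeq0$.
\item We put $\Sph^{\mathrm{tor}}_p\coloneqq\fib(\Sph\to\Sph[1/p])$. It lies in the localizing subcategory of spectra generated by $\Sph/p$.
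\item A family $\{Y_i\to X\}$ is \emph{completely} (resp.\ \emph{inseparably}) \emph{decomposed} if each point of $X$ has a preimage with trivial (resp.\ purely inseparable) residue extension. The \emph{cdh-topology} (resp.\ \emph{idh-topology}) on $\Schfp_S$ is generated by the Nisnevich topology and such families of proper maps.
\end{enumerate}
The cdh-topology is generated by finite families, and its sheaves are the Nisnevich sheaves that send abstract blow-up squares to Cartesian squares \cite[\S2.1]{EHIK}. In particular cdh-sheaves, like Nisnevich sheaves, are closed under filtered colimits of presheaves.

\section{Fibered motivic spectra}\label{Sec:fibered}

Let $\CCC$ be $\Sm_S$ or $\Schfp_S$, with a topology $\tau$ finer than the Nisnevich topology. Write $\SH(\CCC,\tau)$ for the $\infty$-category of $\T$-spectra in pointed $\A^1$-invariant $\tau$-sheaves on $\CCC$. It is the full subcategory of $\SH(\CCC,\Nis)$ spanned by the \emph{$\tau$-local} objects, i.e., those $F$ for which $X\mapsto\map(X_+\otimes\T^n,F)$ is a $\tau$-sheaf for all $n\in\Z$. The objects killed by the localization $\L_\tau$ are called \emph{$\tau$-acyclic}. They form a localizing ideal.

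Put $\uSH(S)\coloneqq\SH(\Schfp_S,\Nis)$ and $\uSH_\tau(S)\coloneqq\SH(\Schfp_S,\tau)$. The inclusion $\iota\colon\Sm_S\to\Schfp_S$ induces an adjunction
\[ (\iota_!\dashv\iota^*)\colon\SH(S)\rightleftarrows\uSH(S). \]
The functor $\iota_!$ is symmetric monoidal, fully faithful and compatible with pullbacks, and its values are cdh-local \cite[Prop.~2, \S1.7, Thm.~9]{KhanCdh}.

\begin{Def}\label{Def:SHtau}
Put $\Phi_\tau\coloneqq\L_\tau\iota_!$, and let $\SH_\tau(S)\subset\uSH_\tau(S)$ be the localizing subcategory generated by the image of $\Phi_\tau$.
\end{Def}

For the topologies named in this paper, base change makes $\SH_\tau$ a functor and $\Phi_\tau$ a natural transformation.

\subsection{Restriction functors}

\begin{Lem}\label{Lem:restriction}
Let $u\colon(\CCC,\tau)\to(\CCC',\tau')$ be the inclusion $\iota$ or a base change functor $\Schfp_S\to\Schfp_{S'}$, and let $r$ be precomposition with $u$. Assume that on both sites sheaves are closed under filtered colimits of presheaves, and that:
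\begin{enumerate}
\item $r$ sends sheaves to sheaves;
\item for $X\in\CCC$ and a covering sieve $\RRR$ of $uX$, the maps $X'\to X$ whose image under $u$ lies in $\RRR$ form a covering sieve;
\item the map $\P^1\to r(\P^1)$ is a $\tau$-local isomorphism.
\end{enumerate}
Then the right adjoint $r$ of $u_!\colon\SH(\CCC,\tau)\to\SH(\CCC',\tau')$ preserves colimits and is symmetric monoidal.
\end{Lem}

\begin{proof}
On presheaves, $r$ preserves limits and colimits. If $\RRR\subset Y$ is a covering sieve, then by (2) the monomorphism $r\RRR\to rY$ pulls back to a covering sieve over every representable presheaf. So it is a local equivalence. The projection $r(Y\times\A^1)\to rY$ is an $\A^1$-homotopy equivalence, by the scaling action of $\A^1$. Hence $r$ preserves motivic equivalences. By (1) it preserves motivic spaces, so it commutes with motivic localization.

Smash products are computed by localizing the sectionwise ones. Thus $r$ is symmetric monoidal on pointed motivic spaces, and $\T\simeq r\T$ by (3). On both sites the pointed motivic spaces are compactly generated by representables, and for compact $A$ we have
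\[ \Hom(\Sigma^\infty A\otimes\T^{-n},\Sigma^\infty A')\simeq\colim_k\Hom(A\wedge\T^{k-n},A'\wedge\T^k). \]
Since $rA'\wedge\T^k\simeq r(A'\wedge\T^k)$, this shows by adjunction that $\Sigma^\infty rA'\to r\Sigma^\infty A'$ is an equivalence. The stable functor $r$ preserves colimits, because $u_!$ preserves the compact generators, and it commutes with $\T^{\pm1}\otimes(-)$. Its lax monoidal structure maps are equivalences on suspension spectra, hence on all objects.
\end{proof}

\begin{Not}
For $F\in\uSH(S)$ and $X\in\Schfp_S$, let $F|_X\in\uSH(X)$ be the restriction. Put
\[ F_X\coloneqq\iota^*(F|_X)\in\SH(X),\qquad F[X]\coloneqq\iota^*\Homu(X_+,F)\in\SH(S). \]
Thus $\map(X_+\otimes\T^n,F)\simeq\map(\T^n,F_X)\simeq\map(\T^n,F[X])$.
\end{Not}

\begin{Cor}\label{Cor:components}
Let $f\colon X\to S$ be finitely presented, $F\in\uSH(S)$ and $E\in\SH(S)$.
\begin{enumerate}
\item The functors $F\mapsto F_X$ are symmetric monoidal, preserve limits and colimits, and are jointly conservative. Moreover $(\iota_!E)_X\simeq f^*E$.
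\item We have $F[X]\simeq f_*F_X$. If $U\subset S$ is a quasi-compact open and $j\colon X_U\to X$ is the inclusion, then $\Homu(U_+,F)_X\simeq j_*j^*F_X$.
\item If $f$ is proper, the natural map $F[X]\otimes E\to(F\otimes\iota_!E)[X]$ is an equivalence.
\end{enumerate}
\end{Cor}

\begin{proof}
Lemma~\ref{Lem:restriction} applies to $\iota$ with the Nisnevich topologies, and restriction to $X$ is symmetric monoidal and has both adjoints. This gives (1). For (2), pass to right adjoints in $\iota_!f^*\simeq f^*\iota_!$, and use that $\iota^*$ commutes with restriction to opens. By (1) and (2), claim (3) is the projection formula for $f_*$.
\end{proof}

\subsection{Killing a closed subscheme}
Let $\tau$ be a topology on $\Schfp_S$ that is finer than the cdh-topology and generated by finite families. A \emph{$\tau$-point} is an affine $S$-scheme $P$ such that each $S$-morphism $P\to X\in\Schfp_S$ factors through a member of each covering sieve of $X$. The stalk of a presheaf $F$ at $P$ is $\colim_{P\to X}F(X)$. We recall the following from \cite{GK}, with its proof, since our base need not be Noetherian.

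\begin{Lem}\label{Lem:points}
A sieve on $X$ is covering if every morphism from a $\tau$-point to $X$ factors through one of its members. A map of presheaves of sets is a $\tau$-local isomorphism if it is bijective on all stalks. Every $\tau$-point is the spectrum of a Henselian valuation ring, and every such spectrum over $S$ is a cdh-point.
\end{Lem}

\begin{proof}
The topos of $\tau$-sheaves of sets is coherent, so it has enough points by Deligne's theorem. A point restricts to a left exact, hence pro-representable, functor on $\Schfp_S$. It sends Zariski covers to surjections, so it is pro-represented by affine schemes. Their limit is a $\tau$-point. This proves the first two claims.

Let $\Spec V$ be a $\tau$-point. Its Nisnevich covers descend to $\Schfp_S$ and therefore split, so $V$ is Henselian local. Lifting along the cover of $\{xy=0\}\subset\A^2_S$ by the axes shows that $V$ is a domain. Lifting along the cover of $\A^2_S$ by the origin and the blow-up of the origin shows that $V$ is a valuation ring. Conversely, a Henselian valuation ring lifts along Nisnevich covers, and along completely decomposed proper covers by the valuative criterion.
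\end{proof}

\begin{Prop}\label{Prop:key}
Let $U\subset S$ be a quasi-compact open. Let $F\in\uSH(S)$ be cdh-local, with $F_X\simeq0$ whenever $X_U=\varnothing$. Then the map $1\to\Homu(U_+,1)$ induces an equivalence on $\map(-,F)$.
\end{Prop}

\begin{proof}
Let $\sigma$ be the topology on $\Schfp_S$ generated by the cdh-topology and the empty covers of all $X$ with $X_U=\varnothing$. Its sheaves are the cdh-sheaves that are contractible on these $X$. So they are closed under filtered colimits, and $F$ is $\sigma$-local. We apply Lemma~\ref{Lem:restriction} to
\[ u\colon(\Schfp_S,\sigma)\to(\Schfp_U,\cdh),\qquad X\mapsto X_U. \]
Condition (1) is clear.

Let $P=\Spec V$ be a $\sigma$-point. It does not map to a finitely presented closed complement of $U$, so $P_U$ is a nonempty quasi-compact open of $P$. Hence $P_U=\Spec V_{\mathfrak p}$ for a prime ideal $\mathfrak p$. The valuation ring $V_{\mathfrak p}$ is again Henselian \cite[Cor.~4.1.4]{EP}, so $P_U$ is a cdh-point.

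For (2), let $\RRR$ be a cdh-covering sieve of $X_U$ and let $P\to X$ be given. Then $P_U\to X_U$ lifts to a member $Y$ of $\RRR$. Write $P=\lim X_\alpha$ with $X_\alpha$ affine and finitely presented over $X$. The lift descends to an $X_U$-morphism $(X_\alpha)_U\to Y$ for some $\alpha$. Thus $P\to X$ factors through a member of the sieve in (2), and Lemma~\ref{Lem:points} applies. For (3), the map on stalks is $\P^1(V)\to\P^1(V_{\mathfrak p})$, which is bijective by the valuative criterion.

It follows that $r\colon\uSH_\cdh(U)\to\uSH_\sigma(S)$ preserves the unit. The unit of $\uSH(U)$ lies in the image of $\iota_!$, so it is already cdh-local. Hence $\L_\sigma1\simeq r(1)=\Homu(U_+,1)$ as algebras, which proves the claim.
\end{proof}

\section{Inverting universal homeomorphisms}\label{Sec:uh}

We use two known results. Let $\phi$ and $\wp$ be the endomorphisms $t\mapsto t^p$ and $t\mapsto t^p-t$ of $\A^1_{\F_p}$.

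\begin{Thm}[{\cite[Thm.~2.1.1]{EK}}]\label{Thm:EK}
Let $f\colon Y\to X$ be a universal homeomorphism, and let $\Lambda\subset\Q$ be a subring in which all positive residue characteristics of $X$ are invertible. Then $f^*\colon\SH(X)_\Lambda\to\SH(Y)_\Lambda$ is an equivalence.
\end{Thm}

\begin{Lem}[{\cite[proof of Prop.~6.1]{DHW}}]\label{Lem:Frob}
If an exact symmetric monoidal functor $\SH(\F_p)\to\CCC$ inverts $\phi\colon\G_{m+}\to\G_{m+}$, then $p$ is invertible in $\CCC$.
\end{Lem}

\begin{proof}
On the invertible summand $(\G_m,1)$, the map $\phi$ is multiplication by $p_\epsilon=\sum_{i=0}^{p-1}\langle(-1)^i\rangle\in\mathrm{GW}(\F_p)$. The element $p-p_\epsilon$ has rank zero, so it is nilpotent.
\end{proof}

\begin{Def}\label{Def:uh}
An object $E\in\SH(S)$ is \emph{negligible} if $E_\Q\simeq0$ and $j_p^*E/p\simeq0$ for all $p$. Let $\SH_\uh(S)\subset\SH(S)$ be spanned by the objects $E$ with $i_p^!E/p\simeq0$ for all $p$. Define
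\begin{equation}\label{Eq:L}
\Gamma_pE\coloneqq\fib(E\to j_{p*}j_p^*E)\otimes\Sph^{\mathrm{tor}}_p,\qquad \L E\coloneqq\cofib\Bigl(\bigoplus_p\Gamma_pE\to E\Bigr).
\end{equation}
\end{Def}

\begin{Lem}\label{Lem:L}
The negligible objects form the localizing ideal generated by the objects $i_{p*}1/p$. Its right orthogonal is $\SH_\uh(S)$, and $\L$ is the associated symmetric monoidal localization. As an endofunctor of $\SH(S)$ it preserves colimits, and
\[ (\L E)_\Q\simeq E_\Q,\qquad \L E/p\simeq j_{p*}j_p^*E/p. \]
\end{Lem}

\begin{proof}
Negligible objects form a localizing ideal that contains $i_{p*}1/p$. The localizing ideal generated by these objects contains each $i_{p*}M/p\simeq i_{p*}M\otimes i_{p*}1/p$, hence each $\Gamma_pE\simeq i_{p*}i_p^!E\otimes\Sph_p^{\mathrm{tor}}$. The object $\Gamma_pE$ vanishes rationally and modulo $\ell\neq p$, and $\Gamma_pE/p\simeq i_{p*}i_p^!E/p$. This gives the two formulas, and the second shows that $\L E\in\SH_\uh(S)$.

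If $E$ is negligible, the formulas give $\L E\simeq0$, so $E\simeq\bigoplus\Gamma_pE$. This proves the first claim. Negligible objects are therefore generated under colimits by the $i_{p*}M/p$, and the right orthogonal of these is $\SH_\uh(S)$ by adjunction. Finally, $\L$ preserves colimits because $j_{p*}$ does.
\end{proof}

We put $R_S\coloneqq\L1$. If $S$ is an $\F_p$-scheme then $\SH_\uh(S)=\SH(S)[1/p]$, and if $S$ is a $\Q$-scheme then $\SH_\uh(S)=\SH(S)$.

\begin{Thm}\label{Thm:uh}
The functor $\SH_\uh$ is a coefficient system on all schemes.
\begin{enumerate}
\item The localization $\L\colon\SH\to\SH_\uh$ commutes with $f^*$, $f_\sharp$, $f_*$, $f_!$ and $f^!$. The inclusion $\SH_\uh\subset\SH$ commutes with $f_*$, and with $f^*$ for smooth $f$.
\item The functor $\SH_\uh$ sends universal homeomorphisms to equivalences.
\item Let $\DDD$ be a coefficient system, on all schemes or on $\Schfp_B$, that inverts finitely presented universal homeomorphisms. Then every morphism $\rho\colon\SH\to\DDD$ factors uniquely through $\L$.
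\end{enumerate}
\end{Thm}

\begin{proof}
Each functor in (1) preserves colimits and commutes with restriction to the locus where $p$ is invertible. So it preserves negligible objects and descends to the localizations. If both functors of an adjunction preserve negligible objects, then the right adjoint preserves local objects. The adjunction then descends too, with unit and counit the images of the original ones. This proves (1).

The axioms of a coefficient system say that certain functors, or certain maps built from units and counits, are equivalences, and that $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is exact. As $\L$ is essentially surjective, they pass from $\SH$ to $\SH_\uh$.

Let $f\colon Y\to X$ be a universal homeomorphism. Apply Theorem~\ref{Thm:EK} over $X$ with $\Lambda=\Q$, and over $X[1/p]$ with $\Lambda=\Z_{(p)}$. This shows that the unit and counit of $f^*\dashv f_*$ have negligible cofibers, whence (2).

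For (3), note that $\phi$ is a finitely presented universal homeomorphism of $\G_m$ over $X_p$. Hence $\rho$ inverts $\phi\colon\G_{m+}\to\G_{m+}$, and $p$ is invertible in $\DDD(X_p)$ by Lemma~\ref{Lem:Frob}. Thus $\rho(i_{p*}1/p)$ restricts to zero on both $X_p$ and $X[1/p]$, and it vanishes by gluing. By Lemma~\ref{Lem:L}, $\rho$ factors uniquely through $\L$. The factorization commutes with $f_\sharp$ by (1).
\end{proof}

\begin{Rem}
Since $\SH$ is the initial coefficient system (see \cite{DG} over a Noetherian base of finite dimension, and \cite[Rem.~2.14]{KhanSix}), $\SH_\uh$ is the initial one that inverts universal homeomorphisms.
\end{Rem}

\section{The wild topologies}\label{Sec:wild}

\begin{Def}\label{Def:wild}
A field extension $k\subset k'$ is \emph{wild} if it is trivial, or if $k$ has characteristic $p$ and $k'$ embeds over $k$ into a finite tower in which each step adjoins a root of some $t^p-a$ or $t^p-t-a$. A family $\{Y_i\to X\}$ is \emph{wildly decomposed} if each point of $X$ has a preimage with wild residue extension.

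The \emph{wNis-topology} on $\Sm_S$ or $\Schfp_S$ is generated by the wildly decomposed \'etale families. The \emph{wdh-topology} on $\Schfp_S$ is generated by these and by the wildly decomposed proper families.
\end{Def}

Wildly decomposed families are stable under base change, as one sees by forming composita. The wdh-topology is finer than the idh-topology, and over $\Q$ both are the cdh-topology. Call $W'\to W$ a \emph{wild tower} if it is an isomorphism, or if $W$ is an $\F_p$-scheme and the map is a finite composition of base changes of $\phi$ and $\wp$.

\begin{Lem}\label{Lem:strata}
Let $\{Y_i\to X\}$ be a wildly decomposed family of finitely presented maps. There are quasi-compact opens $\varnothing=U_0\subset\dots\subset U_n=X$ such that each reduced stratum $W=U_k\setminus U_{k-1}$ has a wild tower $W'\to W$ for which $W'\to X$ factors through some $Y_i$.
\end{Lem}

\begin{proof}
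For $x\in X$ there is such a tower over $\Spec\kappa(x)$. The latter is the limit of the affine, finitely presented, locally closed subschemes of $X$ containing $x$. If $\kappa(x)$ has characteristic $p$, these eventually lie over $\F_p$. So the tower and its map to $Y_i$ spread out to one of them. Finitely many such subschemes cover $X$, by compactness of the constructible topology. Write each as a difference of two quasi-compact opens, and take a maximal chain in the finite lattice generated by these opens, $\varnothing$ and $X$. Each stratum then lies in one of the chosen subschemes.
\end{proof}

In particular some finite subfamily is wildly decomposed. For a Zariski sheaf, it thus suffices to check \v Cech descent along single wildly decomposed morphisms.

\subsection{Descent}
Let $b$ be finite \'etale. Then $b_*1$ is a dualizable commutative algebra, so it has a trace map. The composite $1\to b_*1\to1$ is the categorical dimension $\dim(b_*1)\in\pi_0\End(1)$. This element is compatible with base change, and it is the degree of $b$ if $b$ is split.

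\begin{Lem}\label{Lem:split}
If $g\colon W'\to W$ is a wild tower and $M\in\SH_\uh(W)$, then the unit $M\to g_*g^*M$ has a retraction.
\end{Lem}

\begin{proof}
The property is stable under composition. For a base change of $\phi$ the unit is an equivalence by Theorem~\ref{Thm:uh}(2). For $\wp$, homotopy invariance allows us to compute $\dim(\wp_*1)$ over the origin of $\A^1_{\F_p}$. There $\wp$ is split, so $\dim(\wp_*1)=p$. Hence $1\to\wp_*1$ has a retraction in $\SH(\A^1_{\F_p})[1/p]$. Pull it back to $W$ and tensor with $M$.
\end{proof}

\begin{Prop}\label{Prop:descent}
Let $f\colon Y\to X$ be finitely presented and wildly decomposed.
\begin{enumerate}
\item The functor $f^*\colon\SH_\uh(X)\to\SH_\uh(Y)$ is conservative.
\item If $f$ is proper and $A=f_*1\in\SH_\uh(X)$, then $M\to\Tot(A^{\otimes\bullet+1}\otimes M)$ is an equivalence for all $M\in\SH_\uh(X)$.
\end{enumerate}
\end{Prop}

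\begin{proof}
Let $w\colon W\to X$ run through the strata of Lemma~\ref{Lem:strata}. By gluing, $M$ is a finite extension of the objects $w_!w^*M$. The tower $W'\to W$ factors through the base change $f_W$ of $f$. So $w^*M$ is a retract of $f_{W*}f_W^*w^*M$ by Lemma~\ref{Lem:split}, which gives (1).

If $f$ is proper, base change and the projection formula now show that $w_!w^*M$ is a retract of $A\otimes w_!w^*M$. The objects for which (2) holds form a thick subcategory. It contains every $A\otimes N$, since the augmented cosimplicial object is then split. Hence it contains $M$.\footnote{This is the usual argument for descendable algebras, cf.\ \cite[\S3]{Mathew}.}
\end{proof}

\subsection{The small site}
Without hypercompleteness, the Artin--Schreier argument needs the following fact from stable homotopy theory, for which we claim no originality.

\begin{Lem}\label{Lem:BCp}
The localizing subcategory $\BBB$ of spectra generated by $\Sigma^\infty\BC$ contains $\Sph/p$.
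\end{Lem}

\begin{proof}
The subcategory $\BBB$ is an ideal, so the localization $A$ of $\Sph$ that kills $\BBB$ is an $\E_\infty$-ring. We must show that $A/p\simeq0$. For the trivial action of $C_p$, multiplication by $p$ factors as
\[ A\to A_{hC_p}\xrightarrow{\mathrm{Nm}}A^{hC_p}\to A. \]
The first map has cofiber $A\otimes\Sigma^\infty\BC\in\BBB$. The last map is an equivalence of rings, because $A$ is local. Hence $p\in\pi_0A^{hC_p}$ lies in the image of the norm. It therefore vanishes in the cofiber $A^{tC_p}$ of the norm, which is an $\E_\infty$-algebra over $A^{hC_p}$ \cite[Thm.~I.3.1]{NS}.

By the Hopkins--Mahowald theorem, an $\E_2$-ring in which $p=0$ receives a ring map from $\mathrm{H}\F_p$ \cite[Thm.~4.18]{MNN}. So $A^{tC_p}$ is a sum of shifts of $\mathrm{H}\F_p$. These lie in $\BBB$, since $\Sigma\mathrm{H}\F_p$ is a retract of $\mathrm{H}\F_p\otimes\Sigma^\infty\BC$. All three maps thus have cofiber in $\BBB$. Hence $A/p$ is both local and in $\BBB$, so it vanishes.
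\end{proof}

\begin{Thm}\label{Thm:small}
An object of $\SH(S)$ is wNis-acyclic if and only if it is negligible. Hence $\SH(\Sm_S,\wNis)=\SH_\uh(S)$ as subcategories of $\SH(S)$.
\end{Thm}

\begin{proof}
For a wildly decomposed \'etale map $f\colon Y\to X$ with \v Cech nerve $Y_\bullet$, put $C_f\coloneqq\cofib(\colim Y_{\bullet+}\to1)\in\SH(X)$. The wNis-acyclic objects are generated by the $q_\sharp C_f\otimes\T^n$ with $q\colon X\to S$ smooth. We have $f^*C_f\simeq0$, since the nerve splits over $Y$. So $C_f$ is negligible by Proposition~\ref{Prop:descent}(1). Hence all wNis-acyclic objects are negligible.

For the converse, fix $p$ and consider
\[ f\colon\bigl(\A^1_S\setminus\{pt^{p-1}=1\}\bigr)\sqcup\A^1_{S[1/p]}\to\A^1_S, \]
given by $t\mapsto t^p-t$ on the first summand and by the inclusion on the second. This map is \'etale and wildly decomposed. Put $C\coloneqq q_\sharp C_f$ for $q\colon\A^1_S\to S$. Over $S[1/p]$ the map $f$ has a section, so $j_p^*C\simeq0$. Over $S_p$ it is the $C_p$-torsor $\wp$, whose \v Cech nerve is the bar construction $\A^1\times C_p^\bullet$. Contracting $\A^1$ gives $i_p^*C\simeq1\otimes\cofib(\Sigma^\infty_+\BC\to\Sph)$. By gluing,
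\[ C\simeq i_{p*}1\otimes\Sigma\Sigma^\infty\BC. \]
As $C$ is wNis-acyclic, so is $i_{p*}1/p$ by Lemma~\ref{Lem:BCp}. We conclude by Lemma~\ref{Lem:L}.
\end{proof}

\subsection{The big site}
For $F\in\uSH(S)$ we imitate \eqref{Eq:L} and put
\[ \underline\Gamma_pF\coloneqq\fib\bigl(F\to\Homu(S[1/p]_+,F)\bigr)\otimes\Sph_p^{\mathrm{tor}},\qquad\uL F\coloneqq\cofib\Bigl(\bigoplus_p\underline\Gamma_pF\to F\Bigr). \]
By Corollary~\ref{Cor:components}, the map $F_X\to(\uL F)_X$ is the localization $F_X\to\L F_X$ for every $X$.

\begin{Thm}\label{Thm:big}
For $E\in\SH(S)$, the map $\iota_!E\to\uL\iota_!E$ is the wdh-localization. The functor $\Phi_\wdh$ induces an equivalence $\SH_\uh(S)\xrightarrow{\sim}\SH_\wdh(S)$, natural in $S$.
\end{Thm}

\begin{proof}
We first show that $F\coloneqq\uL\iota_!E$ has descent along a wildly decomposed map $f\colon Y\to X$ that is \'etale or proper. Restricting to $X$, we may assume $X=S$. In the \'etale case, $\map(C_f\otimes\T^n,F_S)\simeq0$ since $C_f$ is negligible and $F_S\in\SH_\uh(S)$.

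Suppose that $f$ is proper, and let $f_n\colon Y_n\to S$ be the terms of its \v Cech nerve. The functor $Z\mapsto1[Z]$ sends products of proper $S$-schemes to tensor products of commutative algebras, by base change and the projection formula. With Corollary~\ref{Cor:components}(3), this identifies the augmented cosimplicial object $(\iota_!E)[Y_\bullet]$ with $(f_*1)^{\otimes\bullet+1}\otimes E$. Its map to $F[Y_\bullet]$ is termwise $f_{n*}f_n^*E\to f_{n*}\L f_n^*E$, which is the localization by Theorem~\ref{Thm:uh}(1). So $F[Y_\bullet]$ is the cosimplicial object of Proposition~\ref{Prop:descent}(2) for $M=\L E$, and its limit is $F[S]$. Hence $F$ is wdh-local.

Next put $G\coloneqq\fib(\iota_!E\to\Homu(S[1/p]_+,\iota_!E))$. Each $G_X$ is supported on $X_p$, so $G\simeq G\otimes\iota_!i_{p*}1$ by Corollary~\ref{Cor:components}(1). The functor $\iota^*$ sends wdh-local objects to wNis-local ones. Therefore $\iota_!$ sends negligible objects to wdh-acyclic ones, by Theorem~\ref{Thm:small}. Thus $G/p\simeq G\otimes\iota_!(i_{p*}1/p)$ is wdh-acyclic, and so is $\underline\Gamma_p\iota_!E$. This proves the first claim.

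We have seen that $\Phi_\wdh$ kills negligible objects and that $\iota^*\Phi_\wdh E\simeq\L E$. Hence it induces a fully faithful, colimit-preserving functor on $\SH_\uh(S)$, whose image is $\SH_\wdh(S)$. Naturality is inherited from $\Phi_\wdh$.
\end{proof}

\begin{Rem}
The same proof gives $\SH_\uh(S)\simeq\SH_\tau(S)$ for every topology $\tau$ on $\Schfp_S$ between the wNis- and the wdh-topology.
\end{Rem}

\section{The idh-topology}\label{Sec:idh}

Over $\F_p$, the next lemma is proved in \cite[\S3]{DHW} by means of perfections.

\begin{Lem}\label{Lem:idh-sheaves}
A presheaf on $\Schfp_S$ is an idh-sheaf if and only if it is a cdh-sheaf and inverts universal homeomorphisms.
\end{Lem}

\begin{proof}
A universal homeomorphism in $\Schfp_S$ is finite and inseparably decomposed, so it is an idh-cover. Its diagonal is a monomorphism and an idh-cover. Hence it becomes both an effective epimorphism and a monomorphism after sheafification, and idh-sheaves invert it.

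Conversely, let $\tau$ be generated by the cdh-covers and the universal homeomorphisms. A cdh-sheaf that inverts universal homeomorphisms is a $\tau$-sheaf, since it is constant on their \v Cech nerves. It remains to see that an inseparably decomposed proper family $\{Y_i\to X\}$ is a $\tau$-cover. Let $\Spec V\to X$ be a morphism from a $\tau$-point. If $p=0$ in $V$, then lifting along $\phi\colon\A^1_{S_p}\to\A^1_{S_p}$ shows that $V$ is perfect. So the fraction field of $V$ is perfect in every case, and the generic point of $\Spec V$ lifts to some $Y_i$. The lift extends to $V$ by the valuative criterion, and Lemma~\ref{Lem:points} applies.
\end{proof}

\begin{Cor}\label{Cor:idh-closed}
The idh-local objects of $\uSH(S)$ are closed under colimits, and under tensoring with $\iota_!E$ for $E\in\SH(S)$.
\end{Cor}

\begin{proof}
By Lemma~\ref{Lem:idh-sheaves}, $F$ is idh-local if and only if, for all $X\in\Schfp_S$, the functor $Y\mapsto F|_X[Y]\in\SH(X)$ sends abstract blow-up squares over $X$ to Cartesian squares and universal homeomorphisms $Y\to X$ to equivalences. These conditions only involve finite diagrams of proper $X$-schemes. So the claim follows from Corollary~\ref{Cor:components}.
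\end{proof}

\begin{Thm}\label{Thm:idh}
For $E\in\SH(S)$ we have $\Phi_\idh E\simeq\uL1\otimes\iota_!E$, where the tensor product is formed in $\uSH(S)$. The functor $\Phi_\idh$ induces a symmetric monoidal equivalence
\[ \Mod_{R_S}(\SH(S))\xrightarrow{\sim}\SH_\idh(S), \]
under which $\Phi_\idh$ is the free module functor and $\iota^*$ is the forgetful functor.
\end{Thm}

\begin{proof}
The object $\uL1$ is wdh-local by Theorem~\ref{Thm:big}, hence idh-local. So is $\uL1\otimes\iota_!E$, by Corollary~\ref{Cor:idh-closed}. Since acyclic objects form an ideal, the first claim follows once we show that each $\underline\Gamma_p1$ is idh-acyclic.

Let $F$ be idh-local, and let $X\in\Schfp_S$ satisfy $X[1/p]=\varnothing$. Then $X_p\to X$ is a universal homeomorphism, so $F$ takes the same values on $X$ and $X_p$. The functor $\SH(\F_p)\to\uSH_\idh(X_p)$ inverts $\phi$ by Lemma~\ref{Lem:idh-sheaves}, so $p$ is invertible on $F|_{X_p}$ by Lemma~\ref{Lem:Frob}. As this holds for all such $X$, the object $F/p$ satisfies the hypotheses of Proposition~\ref{Prop:key} for $U=S[1/p]$. Writing $G\coloneqq\fib(1\to\Homu(U_+,1))$, we obtain
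\[ \map(G/p,F)\simeq\Sigma^{-1}\map(G,F/p)\simeq0. \]
Hence $G/p$ is idh-acyclic, and so is $\underline\Gamma_p1=G\otimes\Sph^{\mathrm{tor}}_p$.

The right adjoint $\iota^*$ of $\Phi_\idh$ sends the unit to $(\uL1)_S\simeq R_S$. So $\Phi_\idh$ extends to a symmetric monoidal left adjoint $\Mod_{R_S}(\SH(S))\to\uSH_\idh(S)$, whose right adjoint lifts $\iota^*$. This right adjoint preserves colimits by Corollary~\ref{Cor:idh-closed}. On a free module, the unit of the adjunction is the map
\[ R_S\otimes E\to\iota^*(\uL1\otimes\iota_!E), \]
which is an equivalence because $\iota^*$ is symmetric monoidal. Free modules generate under colimits. Hence the left adjoint is fully faithful, with image $\SH_\idh(S)$.
\end{proof}

\section{Comparison results}\label{Sec:comparison}

Theorems~\ref{Thm:big} and \ref{Thm:idh} give a diagram of symmetric monoidal functors
\begin{center}
\begin{tikzcd}
\SH(S)\arrow[r]\arrow[dr,"\Phi_\idh"'] & \Mod_{R_S}(\SH(S))\arrow[r,"\L"]\arrow[d,"\simeq"] & \SH_\uh(S)\arrow[d,"\simeq"]\\
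& \SH_\idh(S)\arrow[r,"\L_\wdh"] & \SH_\wdh(S).
\end{tikzcd}
\end{center}
The square commutes: a symmetric monoidal left adjoint $\Mod_{R_S}(\SH(S))\to\SH_\uh(S)$ under $\SH(S)$ amounts to an algebra map $\L R_S\to1$, and $\L R_S$ is the initial algebra. Write $N_p(S)\coloneqq i_p^*j_{p*}1$. This is a commutative algebra in $\SH(S_p)$.

\begin{Prop}\label{Prop:kernel}
The functor $\SH_\idh(S)\to\SH_\wdh(S)$ is a localization. Its kernel is the product over all $p$ of the $\infty$-categories of $p$-torsion $N_p(S)$-modules in $\SH(S_p)$.
\end{Prop}

\begin{proof}
The symmetric monoidal localization $\L$ induces a localization from $R_S$-modules in $\SH(S)$ to $\L R_S$-modules in $\SH_\uh(S)$, and the latter are just $\SH_\uh(S)$. Its kernel consists of the negligible $R_S$-modules.

A negligible object is the sum of its parts $\Gamma_pE$, and there are no nonzero maps between $p$-torsion and $\ell$-torsion objects for $p\neq\ell$. So the negligible objects form the product over $p$ of the $p$-torsion objects in $\SH(S_p)$. On the $p$-th factor, $R_S$ acts through $i_p^*R_S$. The algebra maps
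\[ i_p^*R_S\to i_p^*j_{p*}j_p^*R_S\leftarrow N_p(S) \]
are equivalences modulo $p$ by Lemma~\ref{Lem:L}. Hence these three algebras have the same $p$-torsion modules.
\end{proof}

\begin{Lem}\label{Lem:nonzero}
We have $N_p(S)/p\simeq0$ if and only if $S_p$ is open in $S$.
\end{Lem}

\begin{proof}
If $S_p$ is open then $N_p(S)\simeq0$. Otherwise the constructible set $S_p$ is not stable under generization. So there is a valuation ring $V$ over $S$ in which $p$ is neither zero nor a unit. After localizing $V$, we may assume that its maximal ideal is the radical of $pV$. Let $k$ be the residue field.

Suppose that $p$ is invertible on $N_p(S)$. Base change gives an algebra map from the pullback of $N_p(S)$ to $N_p(V)$. So $p$ is invertible on $N_p(V)$, and on its module $i_p^*j_{p*}\KGL$. By gluing, $i_{p*}i_p^*j_{p*}\KGL$ is the pushout of $i_{p*}\KGL\leftarrow\KGL\to j_{p*}\KGL$ in $\SH(V)$. Since $\KGL$ represents the nilinvariant theory $\KH$ \cite{HoyoisKH}, its global sections form the pushout of
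\[ \KH(k)\leftarrow\KH(V)\to\KH(V[1/p]). \]
All three rings are valuation rings. For such rings $\KH$ agrees with $\K$ and is connective \cite[\S3]{KM}, and $\K_0=\Z$. Hence the pushout has $\pi_0=\Z$, on which $p$ is not invertible. This is a contradiction.
\end{proof}

\begin{Thm}\label{Thm:criterion}
For a scheme $B$, the following are equivalent.
\begin{enumerate}
\item Every $B_p$ is open in $B$; that is, no point of characteristic zero specializes to a point of positive characteristic.
\item The functor $\SH_\idh(X)\to\SH_\wdh(X)$ is an equivalence for all $B$-schemes $X$.
\item The functor $\SH_\idh$ is a coefficient system on $\Schfp_B$.
\item For every $p$, the pair $(i_p^*,j_p^*)$ is conservative on $\SH_\idh(B)$.
\item In $\SH_\idh$, pushforward along closed immersions in $\Schfp_B$ commutes with base change.
\end{enumerate}
The same is true if $\SH_\idh$ is replaced by the essential image of $\Phi_\idh$.
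\end{Thm}

\begin{proof}
Assume (1). Then each $X_p$ is open and closed in $X$, so $\Gamma_pE\simeq\Gamma_p1\otimes E$ and $\L E\simeq R_X\otimes E$. Thus $R_X$ is idempotent, its modules form the subcategory $\SH_\uh(X)$, and they are all free. This gives (2). Theorems~\ref{Thm:uh} and \ref{Thm:big} show that (2) implies (3). Every coefficient system satisfies (4) and (5).

Now assume that $B_p$ is not open, and write $\Phi=\Phi_\idh$. Consider
\[ G\coloneqq\Phi(i_{p*}1/p)\in\SH_\idh(B). \]
By Theorem~\ref{Thm:idh} and Lemma~\ref{Lem:L}, its underlying object is $R_B\otimes i_{p*}1/p\simeq i_{p*}N_p(B)/p$. This is nonzero by Lemma~\ref{Lem:nonzero}. By naturality of $\Phi$ we have $j_p^*G\simeq0$ and $i_p^*G\simeq1/p$. The latter vanishes because $R_{B_p}\simeq1[1/p]$. So (4) fails.

Let $s$ and $s'$ be the sections of $\pi\colon\A^1_B\to B$ with values $0$ and $p$. Their fiber product is $B_p$. Pushforward in $\SH_\idh$ is computed on underlying objects, as one sees by passing to right adjoints in $\Phi s^*\simeq s^*\Phi$. Hence the exchange map $\Phi(s_*1)\to s_*1$ is, on underlying objects,
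\[ R_{\A^1_B}\otimes s_*1\simeq s_*s^*R_{\A^1_B}\to s_*R_B. \]
This is an equivalence, because $R_{\A^1_B}\simeq\pi^*R_B$ by Theorem~\ref{Thm:uh}(1). Therefore, in $\SH_\idh(B)$,
\[ s'^*s_*1\simeq\Phi(s'^*s_*1)\simeq\Phi(i_{p*}1). \]
Modulo $p$ this is $G\neq0$. But base change would identify it with the pushforward of $1\in\SH_\idh(B_p)$, on which $p$ is invertible. So (5) fails.

Under (1) the essential image of $\Phi$ is all of $\SH_\idh$. If (1) fails, the objects $G$ and $s_*1$ lie in the essential image, so both counterexamples apply to it.
\end{proof}

\begin{Exm}\label{Exm:direct}
For $B=\Spec\Z_{(p)}$ one can see the failure of (4) without Theorem~\ref{Thm:idh}. Put $E\coloneqq j_{p!}\KGL/p$. The object $\iota_!E$ is cdh-local. It inverts universal homeomorphisms, by the projection formula and Theorem~\ref{Thm:EK} over $\Q$. So it is idh-local by Lemma~\ref{Lem:idh-sheaves}. Hence $\map(\Phi_\idh(i_{p*}1),\iota_!E)\simeq\map(i_{p*}1,E)$ is the fiber of
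\[ \fib\bigl(\K(\Z_{(p)})\to\K(\F_p)\bigr)/p\longrightarrow\K(\Q)/p. \]
This map misses the class of rank one, so its fiber is nonzero. It follows that $\Phi_\idh(i_{p*}1/p)\neq0$, although this object vanishes on both fibers of $B$.
\end{Exm}

\begin{Rem}\label{Rem:awn}
One might instead copy the perfect model of \cite{DHW}, using absolute weak normalizations of smooth schemes. This does not satisfy gluing either. A universal homeomorphism from a reduced scheme onto a smooth $\Z$-scheme is integral and birational, hence an isomorphism. So the construction assigns $\SH(\Z)$ to $\Z$, while it assigns $\SH(\F_p)[1/p]$ to $\F_p$. The nonzero object $i_{p*}1/p$ again vanishes over both $\F_p$ and $\Z[1/p]$.
\end{Rem}

\section{K-theory}\label{Sec:K}

Let $B$ be regular and excellent of dimension at most $3$. In this section, schemes are separated and of finite type over $B$. Put $\MMM(X)\coloneqq\Mod_\KGL(\SH_\uh(X))$. This is a coefficient system, and by Theorem~\ref{Thm:uh}(1) its operations $f^*,f_*,f_!,f^!$ are induced by those on $\KGL$-modules in $\SH$. Since $\L$ preserves colimits, $\MMM(X)$ is compactly generated with compact unit, and $f^*$, $f_!$ and $\otimes$ preserve compact objects. For $f\colon X\to B$ put
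\[ D_X\coloneqq f^!1,\qquad\DD\coloneqq\Homu(-,D_X). \]
The object $D_X$ is the localization of Jin's G-theory spectrum, cf.\ \cite[\S2]{DHWdual}.

We use three known results.
\begin{itemize}
\item The objects $g_*1$ with $g\colon Y\to X$ proper generate $\MMM(X)$, by \cite[Prop.~4.2.13]{CD} and Bott periodicity.
\item For a closed immersion $i$ of regular schemes, $i^!\KGL\simeq\KGL$ as modules \cite[Thm.~13.6.3]{CD}. Embedding locally into affine space over $B$, we see that $D_Y$ is invertible if $Y$ is regular.
\item Every integral $Y$ has a projective alteration with regular source whose degree is only divisible by residue characteristics of $Y$ \cite[Thm.~1.2.5]{Temkin}.
\end{itemize}

Let $\Lambda\subset\Q$ be a subring. For compact $M$, the object $(\DD M)_\Lambda$ is the dual of $M_\Lambda$ with respect to $(D_X)_\Lambda$. Call an object of $\MMM(X)_\Lambda$ \emph{reflexive} if it and its dual are compact and its biduality map is an equivalence. Reflexive objects form a thick subcategory. Call $(g_*1)_\Lambda$ a \emph{regular} object if $g\colon Y\to X$ is proper and $Y$ is regular. Regular objects are reflexive, since $\DD g_*\simeq g_*\DD$ and $D_Y$ is invertible.

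\begin{Lem}\label{Lem:generation}
If all positive residue characteristics of $X$ are invertible in $\Lambda$, then $\MMM(X)_\Lambda$ is generated by regular objects. In particular, its compact objects are reflexive.
\end{Lem}

\begin{proof}
Let $\TTT$ be the localizing subcategory generated by the regular objects, and put $[W]\coloneqq(h_!1)_\Lambda$ for $h\colon W\to X$. We show that $[Y]\in\TTT$ for $Y$ proper over $X$, by induction on $\dim Y$. If $V\subset Y$ is a dense open, then $[Y]\in\TTT$ if and only if $[V]\in\TTT$, by gluing and induction. So we may assume that $Y$ is integral.

Take an alteration $a\colon Y'\to Y$ with $Y'$ regular and of degree invertible in $\Lambda$. As $\dim Y'\leq\dim Y$ and $[Y']\in\TTT$, we have $[a^{-1}V]\in\TTT$ for every dense open $V\subset Y$. For small $V$, the map $a^{-1}V\to V$ is a universal homeomorphism followed by a finite \'etale map $b\colon V'\to V$, whose degree $e$ is invertible in $\Lambda$. Thus $[V']\simeq[a^{-1}V]\in\TTT$.

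Compute $\dim(b_*\KGL)\in\KH_0(V)$ in $\KGL$-modules. Its image in $\K_0$ of a separable closure of the function field is $e$, so the same holds in $\K_0$ of the function field. By continuity of $\KH$, it equals $e$ after shrinking $V$. The trace then exhibits $[V]$ as a retract of $[V']$, so $[V]\in\TTT$.
\end{proof}

\begin{Thm}\label{Thm:duality}
Every compact object $M\in\MMM(X)$ is reflexive. Hence $\DD$ is a self-inverse anti-equivalence on compact objects.
\end{Thm}

\begin{proof}
Put $N\coloneqq\DD M$. We first show that $N$ is compact. Let $\TTT\subset\MMM(X)$ be the localizing subcategory generated by the regular objects. The image of $M$ in $\MMM(X)/\TTT$ is compact, and it is rationally zero by Lemma~\ref{Lem:generation}. So it is killed by some integer $d\geq1$, and $M[1/d]\in\TTT$. Being compact in $\MMM(X)[1/d]$, the object $M[1/d]$ lies in the thick subcategory generated by the regular objects. Hence $N[1/d]$ is compact in $\MMM(X)[1/d]$, and $N_\Q$ is compact in $\MMM(X)_\Q$.

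Let $\ell$ be a prime. The object $j_\ell^*N_{\Z_{(\ell)}}$ is compact by Lemma~\ref{Lem:generation} applied to $X[1/\ell]$. Since $\ell$ is invertible in $\MMM(X_\ell)$, we have $\MMM(X_\ell)_{\Z_{(\ell)}}=\MMM(X_\ell)_\Q$. So $i_\ell^*N_{\Z_{(\ell)}}\simeq i_\ell^*N_\Q$ is compact as well. By gluing, $N_{\Z_{(\ell)}}$ is compact in $\MMM(X)_{\Z_{(\ell)}}$. Every $E\in\MMM(X)$ sits in a natural fiber sequence
\[ E\to E[1/d]\oplus\bigoplus_{\ell\mid d}E_{\Z_{(\ell)}}\to\bigoplus_{\ell\mid d}E_\Q. \]
Applying $\map(N,-)$ to it shows that $N$ is compact.

Let $C$ be the cofiber of $M\to\DD\DD M$. As $M$ and $N$ are compact, its formation commutes with localizing the coefficients. It also commutes with restriction to opens. So Lemma~\ref{Lem:generation} gives $C_\Q\simeq0$ and $j_\ell^*C/\ell\simeq0$ for all $\ell$. Thus $C$ is negligible and lies in $\SH_\uh(X)$, which means that $C\simeq0$.
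\end{proof}

\end{document}
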